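\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewenvironment{abstract}
  {\begin{center}\begin{minipage}{0.8\textwidth}\small\noindent\textbf{ABSTRACT.} }
  {\par\end{minipage}\end{center}}
\titleformat{\section}{\normalfont\normalsize\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\A}{\mathcal{A}}

\title{\Large\textbf{A SHORT PROOF OF THE ONE-LEVEL DENSITY THEOREM FOR $\Gamma_1(q)$ $L$-FUNCTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

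\begin{document}
\maketitle

\begin{abstract}
Paul proved under GRH that the one-level density of zeros of $\Gamma_1(q)$ $L$-functions is unitary for test functions with Fourier support in $(-\frac83,\frac83)$. We give a short proof of this theorem. After the explicit formula and Petersson's formula, it needs only the prime number theorem under GRH, one use of the Cauchy--Schwarz inequality, and partial summation. The same argument covers the larger support $(-3,3)$. As a consequence, the conditional proportion of non-vanishing at the central point rises from $\frac58$ to $\frac23$.
\end{abstract}

\section{INTRODUCTION}

\subsection{Background and main result}
According to Katz and Sarnak \cite{KS}, the low-lying zeros in a family of $L$-functions should be distributed like the eigenvalues near $1$ of large matrices in a classical compact group. The one-level density tests this prediction against a function $\varphi$, and the problem becomes harder as the support of $\widehat\varphi$ grows. For holomorphic newforms with trivial nebentypus, Iwaniec, Luo and Sarnak \cite{ILS} reached the support $(-2,2)$ under GRH. Baluyot, Chandee and Li \cite{BCL} reached $(-4,4)$, again under GRH, by averaging over the level. For the unitary family of Dirichlet $L$-functions, Hughes and Rudnick \cite{HR} obtained $[-2,2]$, and Drappeau, Pratt and Radziwi\l\l{} \cite{DPR} went slightly further by averaging over the modulus.

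Paul \cite{P} considered the unitary family of cusp forms on $\Gamma_1(q)$ and obtained the support $(-\frac83,\frac83)$ under GRH. Our purpose is to give a much shorter proof of that result.

Fix an odd integer $k\ge3$, and let $q$ be an odd prime. Every odd character $\chi$ modulo $q$ is primitive, so $S_k(\Gamma_0(q),\chi)$ has an orthogonal basis $H_k(q,\chi)$ of newforms
\[
f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e(nz),\qquad \lambda_f(1)=1,
\]
where $e(z)=e^{2\pi iz}$. For $\Re s>1$, their $L$-functions are
\[
L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}
=\prod_p\Big(1-\frac{\alpha_f(p)}{p^s}\Big)^{-1}\Big(1-\frac{\beta_f(p)}{p^s}\Big)^{-1},
\]
with
\begin{equation}\label{eq:local}
\alpha_f(p)\beta_f(p)=\chi(p),\qquad |\alpha_f(p)|\le 1,\qquad |\beta_f(p)|\le1.
\end{equation}
The inequalities are Deligne's theorem \cite{D} for $p\ne q$, and follow from \cite[Theorem 4.6.17]{M} for $p=q$. We average a quantity $Y_f$ over the family by setting
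\[
\A(Y_f):=\frac{2}{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi(-1)=-1}}\ \sumh_{f\in H_k(q,\chi)}Y_f,
\qquad
\sumh_{f}Y_f:=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\frac{Y_f}{\langle f,f\rangle},
\]
where $\langle f,f\rangle=\int_{\Gamma_0(q)\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy$.

Let $\varphi$ be an even Schwartz function such that $\widehat\varphi(u)=\int_{\mathbb R}\varphi(x)e(-xu)\,dx$ has compact support. Writing the nontrivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, with multiplicity, we put
\[
D_{\mathcal F}(\varphi):=\A\bigg(\sum_{\gamma_f}\varphi\Big(\frac{\gamma_f\log q}{2\pi}\Big)\bigg).
\]
Since $\varphi$ extends to an entire function, this makes sense even if some $\gamma_f$ are not real.

\begin{theorem}\label{thm:main}
Assume GRH for Dirichlet $L$-functions. Let $k\ge3$ be odd, and let $\varphi$ be an even Schwartz function whose Fourier transform is supported in $(-3,3)$. As $q\to\infty$ through the primes,
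\[
D_{\mathcal F}(\varphi)=\int_{-\infty}^{\infty}\varphi(x)\,dx+O_{k,\varphi}\Big(\frac1{\log q}\Big).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{P}. We deduce it in Section \ref{sec:proof} from Lemma \ref{lem:key}, which is proved in Section \ref{sec:key}.

\subsection{Application}
Under GRH, Paul showed that $L(\frac12,f)\neq0$ for a harmonic proportion at least $\frac58$ of the family. Unconditionally, Zhou \cite{Z} obtains $\frac12$ for odd $k\ge5$. The larger support in Theorem \ref{thm:main} improves the conditional proportion.

\begin{corollary}
Assume GRH for Dirichlet $L$-functions and for the functions $L(s,f)$. Then, with $q$ running through the primes,
\[
\liminf_{q\to\infty}\ \A\big(\mathbf 1_{\{L(\frac12,f)\ne0\}}\big)\ge\frac23.
\]
\end{corollary}

\begin{proof}
Let $h\not\equiv0$ be smooth, even and supported in $(-\frac32,\frac32)$, with $0\le h\le1$. Then $\varphi=(\widehat h)^2$ is nonnegative on $\mathbb R$, and $\widehat\varphi=h*h$ is supported in $(-3,3)$. All $\gamma_f$ are real, so Theorem \ref{thm:main} gives
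\[
\limsup_{q\to\infty}\ \A\big(\mathbf 1_{\{L(\frac12,f)=0\}}\big)\le\frac{\int\varphi}{\varphi(0)}=\frac{\int h^2}{(\int h)^2}\le\frac1{\int h}.
\]
We may take $\int h$ arbitrarily close to $3$, and $\A(1)\to1$ by \eqref{eq:mass} below.
\end{proof}

\subsection{Outline of the Proof}
The explicit formula leads to a sum of $\lambda_f(n)$ over prime powers $n\le X$. Petersson's formula then produces Kloosterman sums to moduli $c\equiv0\pmod q$. On opening these, we meet the sums
\[
S(x,d/c):=\sum_{n\le x}\Lambda(n)\,e\Big(\frac{dn}{c}\Big),\qquad (d,c)=1.
\]
Apart from a main term and logarithms, GRH shows that they are $O(\sqrt x)$ in root mean square over $d$. Summing over all $d$ would give a total error of about $\sqrt X/q$, and hence the support $(-2,2)$. However, the average over $\chi$ keeps only the classes $d\equiv\pm1\pmod q$, which form a proportion $2/(q-1)$ of all classes. The Cauchy--Schwarz inequality therefore saves a factor $\sqrt q$. The error becomes about $\sqrt{X/q^3}$, which gives the support $(-3,3)$.

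The closest earlier argument is that of Iwaniec, Luo and Sarnak \cite[Section 6]{ILS} for trivial nebentypus. From it we take the plan of expanding in characters to the full modulus $c$, applying GRH and summing by parts. The same expansion is used by Devin, Fiorilli and S\"odergren \cite{DFS}, and for $S(x,d/c)$ it goes back to Hardy and Littlewood \cite{HL}. What we add is the saving from the sparseness of the classes $d\equiv\pm1\pmod q$.

Our treatment of higher prime powers is routine and similar to Paul's, but after that the proofs diverge. Paul uses the Iwaniec--Li form \cite{IL} of the averaged Petersson formula. This lowers the modulus of the characters, but introduces an oscillating weight $e(n/c)$. That weight is handled in \cite[Sections 4 and 5]{P} by dyadic decompositions, Mellin transforms and stationary phase, in three ranges for the trivial character and three for the others. Keeping the modulus $c$ makes all of these steps unnecessary.

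\section{PRELIMINARY LEMMAS}

We need four textbook facts. Implied constants may depend on $k$ and $\varphi$, and a star restricts a sum to reduced residue classes. The first fact is the explicit formula.

\begin{lemma}\label{lem:explicit}
Let $\varphi$ be a real even Schwartz function with $\widehat\varphi$ compactly supported. For $f\in H_k(q,\chi)$, put $C_f(p^b)=\alpha_f(p)^b+\beta_f(p)^b$. Then
\[
\sum_{\gamma_f}\varphi\Big(\frac{\gamma_f\log q}{2\pi}\Big)
=\widehat\varphi(0)-\frac2{\log q}\,\Re\sum_n\frac{\Lambda(n)C_f(n)}{\sqrt n}\,\widehat\varphi\Big(\frac{\log n}{\log q}\Big)+O\Big(\frac1{\log q}\Big).
\]
\end{lemma}

\begin{proof}
This is \cite[Theorem 5.12]{IK} applied to $L(s,f)$. The conductor and the gamma factor contribute
\[
\frac1{\log q}\int_{-\infty}^\infty\varphi(x)\Big(\log\frac q{4\pi^2}+2\Re\frac{\Gamma'}{\Gamma}\Big(\frac k2+\frac{2\pi ix}{\log q}\Big)\Big)dx=\widehat\varphi(0)+O\Big(\frac1{\log q}\Big).\qedhere
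\]
\end{proof}

The second is Petersson's formula \cite[Proposition 14.5]{IK}, with one index equal to $1$.

\begin{lemma}\label{lem:petersson}
For every odd character $\chi$ modulo $q$ and every $n\ge1$,
\[
\sumh_{f\in H_k(q,\chi)}\lambda_f(n)=\mathbf 1_{n=1}+2\pi i^{-k}\sum_{\substack{c\ge1\\ q\mid c}}\frac1c\,J_{k-1}\Big(\frac{4\pi\sqrt n}c\Big)\sumstar_{d\bmod c}\overline\chi(d)\,e\Big(\frac{dn+\overline d}c\Big),
\]
where $d\overline d\equiv1\pmod c$.
\end{lemma}

The third is a crude bound for the Bessel function, valid in all ranges.

\begin{lemma}\label{lem:bessel}
For $y>0$ and $0<\epsilon\le1$, we have $|J_{k-1}'(y)|\le y^{\epsilon}$ and $|J_{k-1}(y)|\le y^{1+\epsilon}$.
\end{lemma}

\begin{proof}
Bessel's integral $J_{k-1}(y)=\frac1\pi\int_0^\pi\cos((k-1)\theta-y\sin\theta)\,d\theta$ shows that $|J'_{k-1}|\le1$ and $|J''_{k-1}|\le1$. Since $k\ge3$, we have $J_{k-1}(0)=J'_{k-1}(0)=0$. Hence $|J'_{k-1}(y)|\le\min(1,y)\le y^\epsilon$, and integrating gives the second bound.
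\end{proof}

The last is the prime number theorem under GRH \cite[Theorem 13.7]{MV}. It is our only use of that hypothesis in the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:grh}
Assume GRH for Dirichlet $L$-functions. Let $\psi$ be any character modulo $c\ge3$, and let $\psi_0$ be the principal one. Then, for $x\ge1$,
\[
E(x,\psi):=\sum_{n\le x}\Lambda(n)\psi(n)-\mathbf 1_{\psi=\psi_0}\,x\ll\sqrt x\,\log^2(cx),
\]
with an absolute implied constant.
\end{lemma}

\section{PROOF OF THEOREM \ref{thm:main}}\label{sec:proof}

\subsection{Initial setup}
By linearity we may assume that $\varphi$ is real. Choose $0<\delta<3$ with $\operatorname{supp}\widehat\varphi\subset[-\delta,\delta]$, and put
\[
X=q^\delta,\qquad w(x)=\frac1{\sqrt x}\,\widehat\varphi\Big(\frac{\log x}{\log q}\Big),\qquad a_n=\Lambda(n)w(n).
\]
Then $w(x)\ll x^{-1/2}$ and $w'(x)\ll x^{-3/2}$, and $w(x)=0$ for $x\ge X$.

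Take $n=1$ in Lemma \ref{lem:petersson}, bound the sum over $d$ by $c$, and use Lemma \ref{lem:bessel} with $\epsilon=1$. For each odd $\chi$ this gives
\begin{equation}\label{eq:mass}
\sumh_{f\in H_k(q,\chi)}1=1+O(q^{-2}).
\end{equation}
We also have the orthogonality relation
\begin{equation}\label{eq:orth}
\frac2{\phi(q)}\sum_{\substack{\chi\bmod q\\\chi(-1)=-1}}\chi(d)=\mathbf 1_{d\equiv1\,(q)}-\mathbf 1_{d\equiv-1\,(q)}.
\end{equation}

We first replace $C_f$ by $\lambda_f$ in the explicit formula. By the Euler product,
\[
\lambda_f(p^b)-C_f(p^b)=\sum_{0<j<b}\alpha_f(p)^j\beta_f(p)^{b-j}.
\]
This vanishes for $b=1$. By \eqref{eq:local}, it equals $\chi(p)$ for $b=2$ and is always at most $b$ in absolute value. Since $\sum_p\sum_{b\ge3}b\,p^{-b/2}\log p$ converges, we get
\[
\sum_na_nC_f(n)=\sum_na_n\lambda_f(n)-\sum_pa_{p^2}\chi(p)+O(1).
\]
By \eqref{eq:mass} and \eqref{eq:orth}, the average of the last sum over the family is
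\[
\ll\sum_{\substack{p\le X\\p\equiv\pm1\,(q)}}\frac{\log p}p+\frac1{q^2}\sum_{p\le X}\frac{\log p}p
\ll\frac{\log q}{q}\sum_{j\le q^3}\frac1j\ll1,
\]
where we wrote $p=jq\pm1$ in the first sum. Averaging Lemma \ref{lem:explicit} and using \eqref{eq:mass}, we conclude that
\begin{equation}\label{eq:reduction}
D_{\mathcal F}(\varphi)=\widehat\varphi(0)+O\Big(\frac{1+|M|}{\log q}\Big),\qquad\text{where}\quad M:=\sum_na_n\,\A\big(\lambda_f(n)\big).
\end{equation}

It remains to prove that $M\ll1$. For a positive multiple $c$ of $q$, let $\mathcal R_c$ be the set of reduced classes $d$ modulo $c$ with $d\equiv\pm1\pmod q$. We will use the following estimate.

\begin{lemma}\label{lem:key}
Assume GRH for Dirichlet $L$-functions. For $q\mid c$ and $x\ge1$,
\[
\sum_{d\in\mathcal R_c}|S(x,d/c)|\ll\frac xq+c\,\sqrt{\frac xq}\,\log^2(cx).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
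Fix $0<\epsilon\le1$, depending only on $\delta$, such that $(1+\epsilon)\delta<3$. Put
\[
g_c(x)=w(x)\,J_{k-1}\Big(\frac{4\pi\sqrt x}c\Big).
\]
Insert Lemma \ref{lem:petersson} into $M$. The sum over $n$ is finite, and the sum over $c$ converges absolutely by Lemma \ref{lem:bessel}. There is no diagonal term, because $a_1=0$. By \eqref{eq:orth}, only the classes $d\in\mathcal R_c$ survive the average over $\chi$. Taking absolute values removes the factor $e(\overline d/c)$ and leaves
\[
|M|\le2\pi\sum_{q\mid c}\frac1c\sum_{d\in\mathcal R_c}\Big|\sum_n\Lambda(n)\,e\Big(\frac{dn}c\Big)g_c(n)\Big|.
\]
Since $g_c$ vanishes on $[X,\infty)$, partial summation shows that the sum over $n$ equals
\[
-\int_1^XS(x,d/c)\,g_c'(x)\,dx.
\]
With $y=4\pi\sqrt x/c$, Lemma \ref{lem:bessel} gives, for $1\le x\le X$,
\[
g_c'(x)=w'(x)J_{k-1}(y)+\frac{w(x)}{2x}\,yJ_{k-1}'(y)\ll x^{-3/2}y^{1+\epsilon}\ll\frac{X^{\epsilon/2}}{c^{1+\epsilon}\,x}.
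\]
We now apply Lemma \ref{lem:key}, noting that $\log(cx)\ll\log c$ because $x\le q^3\le c^3$. This yields
\begin{align*}
M&\ll X^{\epsilon/2}\sum_{q\mid c}\frac1{c^{2+\epsilon}}\int_1^X\Big(\frac xq+c\,\sqrt{\frac xq}\,\log^2c\Big)\frac{dx}x\\
&\ll X^{\epsilon/2}\bigg(\frac Xq\sum_{q\mid c}\frac1{c^2}+\sqrt{\frac Xq}\,\sum_{q\mid c}\frac{\log^2c}{c^{1+\epsilon}}\bigg)
\ll X^{\epsilon/2}\bigg(\frac X{q^3}+\sqrt{\frac X{q^3}}\bigg).
\end{align*}
As $X<q^3$, the right side is $\ll(X^{1+\epsilon}/q^3)^{1/2}$, which is at most $1$ by the choice of $\epsilon$. The theorem now follows from \eqref{eq:reduction}.\qed

\section{PROOF OF LEMMA \ref{lem:key} -- EXPONENTIAL SUMS OVER PRIMES}\label{sec:key}

For a character $\psi$ modulo $c$, let $\tau(\psi)=\sum_{a\bmod c}\psi(a)e(a/c)$. Then $\tau(\psi_0)=\mu(c)$, and orthogonality of characters gives
\[
\sum_{\psi\bmod c}|\tau(\psi)|^2=\phi(c)^2,
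\qquad
e\Big(\frac mc\Big)=\frac1{\phi(c)}\sum_{\psi\bmod c}\tau(\overline\psi)\psi(m)\quad\text{for }(m,c)=1.
\]
Let $(d,c)=1$. The terms of $S(x,d/c)$ with $(n,c)>1$ have total size at most $\sum_{p\mid c}\log x\ll\log^2(cx)$. In the remaining terms we use the second identity with $m=dn$, and obtain
\begin{equation}\label{eq:expand}
S(x,d/c)=\frac{\mu(c)}{\phi(c)}\,x+T(d)+O\big(\log^2(cx)\big),
\end{equation}
where
\[
T(d):=\frac1{\phi(c)}\sum_{\psi\bmod c}\tau(\overline\psi)E(x,\psi)\psi(d).
\]
By orthogonality, Lemma \ref{lem:grh} and the first identity,
\[
\sumstar_{d\bmod c}|T(d)|^2=\frac1{\phi(c)}\sum_{\psi\bmod c}|\tau(\overline\psi)|^2|E(x,\psi)|^2\ll c\,x\log^4(cx).
\]
The reduction map $(\mathbb Z/c\mathbb Z)^\times\to(\mathbb Z/q\mathbb Z)^\times$ is a surjective homomorphism, so
\[
|\mathcal R_c|=\frac{2\phi(c)}{\phi(q)}\ll\frac cq.
\]
The Cauchy--Schwarz inequality therefore gives
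\[
\sum_{d\in\mathcal R_c}|T(d)|\le|\mathcal R_c|^{1/2}\bigg(\ \sumstar_{d\bmod c}|T(d)|^2\bigg)^{1/2}\ll c\,\sqrt{\frac xq}\,\log^2(cx).
\]
Summed over $d\in\mathcal R_c$, the other two terms in \eqref{eq:expand} contribute $O(x/q)$ and $O\big(\frac cq\log^2(cx)\big)$ respectively. Both are within the bound claimed in the lemma.\qed

\end{document}
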